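\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Out-of-Time-Order Correlation and von Neumann Entropy at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Fan, Zhang, Shen and Zhai expresses the second R\'enyi entropy after a quench as a sum of exponentially many out-of-time-order correlators (OTOCs) at infinite temperature. We prove a counterpart for the von Neumann entropy at finite temperature. After a projective quench, the entropy growth of a subsystem in excess of heating is bounded from both sides by a sum of thermal OTOCs. For every finite-range spin chain at every nonzero temperature, three OTOCs per site suffice, and the constants do not depend on the time, the quench or any size. A version with a buffer region holds in every dimension at high temperature. In both cases it follows that the butterfly velocity equals the velocity at which the region holding the information of the quench grows. In a localized chain, the OTOC and the entropy have the same logarithmic light cone.
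\end{abstract}

\maketitle

\section{Introduction}

The spreading of a perturbation in a many-body system is commonly measured by the out-of-time-order correlator (OTOC)
\begin{equation}
F(t)=\langle W^\dagger(t)V^\dagger W(t)V\rangle ,\label{otoc}
\end{equation}
where $W(t)=e^{iHt}We^{-iHt}$ and the average is taken in the Gibbs state $\rho=e^{-\beta H}/\Tr e^{-\beta H}$. Starting from many-body localization (MBL), Fan, Zhang, Shen and Zhai \cite{Fan} showed that this equilibrium quantity governs the entropy after a quench. At $\beta=0$, the purity of a subsystem $A$ is a sum of OTOCs over a complete set of operators $W$ on the complement $B$. Their theorem has three restrictions. It concerns the second R\'enyi entropy. It needs $4^{|B|}$ correlators. And its extension to $\beta>0$ puts Boltzmann factors inside the operators, so that it reduces only approximately to Eq.~(\ref{otoc}), at inverse temperature $2\beta$.

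Related results ease these restrictions in part. The channel version of the identity \cite{Hosur} extends to finite temperature when the ensembles factorize \cite{YY}. Regularized bipartite OTOCs are related to purities of the thermofield double \cite{AZ}. An averaged OTOC bounds the mutual information from below \cite{TD}, and state-independent measures of operator spreading are related to the Holevo capacity \cite{Shang}. We know of no two-sided relation between a von Neumann entropy and the correlator (\ref{otoc}) of an interacting thermal state that is uniform in the system size.

In this paper we prove such a relation for projective quenches. Theorem 1 applies to any system. Theorem 2 shows that in a spin chain, at any temperature, single-site OTOCs are enough. Theorem 3 treats all dimensions at high temperature.

These theorems also answer a question about velocities. Mezei and Stanford \cite{MS} found in holography that the smallest region from which a perturbation can be recovered grows at the butterfly velocity of the OTOC. This has been extended to higher-derivative gravity \cite{Dong} and studied in spin chains and Brownian SYK chains \cite{Couch,BSYK}. We prove the equality for all finite-range lattice Hamiltonians in the two regimes above, with no assumption of chaos or translation invariance.

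\section{Phenomenological Model}\label{model}

We first define the quench. Let $V$ be any Hermitian operator with $V^2=1$, local or global. At $t=0$ we measure $V$ in the Gibbs state, so the quench operator is $O_\pm=(1\pm V)/2$, with probability $p_\pm=\langle O_\pm\rangle$. At time $t$,
\begin{equation}
p_\pm\rho_\pm=e^{-iHt}O_\pm\rho\,O_\pm e^{iHt},\qquad \bar\rho=p_+\rho_++p_-\rho_- .
\end{equation}
At finite temperature the measurement also heats the system. We remove this effect by subtracting the entropy of $\bar\rho$, the state in which the outcome is ignored:
\begin{equation}
\Delta S_A(t)=\sum_\pm p_\pm S(\rho_{\pm,A})-S(\bar\rho_A)+h_2(p_+).\label{dS}
\end{equation}
Here $S$ is the von Neumann entropy and $h_2(x)=-x\ln x-(1-x)\ln(1-x)$. Equivalently, $\Delta S_A$ is the conditional entropy of the outcome given $A$. If $V$ acts in $A$, then $\Delta S_A(0)=0$. If also $\beta=0$, then $\bar\rho=\rho$, and $\Delta S_A(t)$ is just the entropy growth of $A$ averaged over the two outcomes. We write $\varphi(x)=h_2(\min\{x,1/2\})$, which is nondecreasing and concave.

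We compare $\Delta S_A$ with two combinations of the correlator (\ref{otoc}):
\begin{equation}
F_B(t)=\sum_M\Re\langle M^\dagger(t)VM(t)V\rangle,\qquad
C_j(t)=\sum_{a=x,y,z}\big[1-\Re\langle\sigma^a_j(t)V\sigma^a_j(t)V\rangle\big].\label{FC}
\end{equation}
In the first, $M=\rho_B^{1/2}M_0$, where $M_0$ runs over a Hermitian Hilbert--Schmidt orthonormal basis of operators on $B$. The second involves only the Pauli operators of site $j$.

Now consider the l-bit model of MBL \cite{lbit},
\begin{equation}
H=\sum_ih_i\tau^z_i+\sum_{i<j}J_{ij}\tau^z_i\tau^z_j+\cdots,
\end{equation}
with arbitrary multi-spin terms, and take $V=\tau^x_i$ with $i\in A$. Let $a$ and $b$ label the configurations of $A\setminus\{i\}$ and $B$, and let $w(a,b)$ be their thermal distribution. After the quench, spin $i$ precesses at a frequency $\omega(a,b)$ and the other spins remain distributed by $w$. Put
\begin{equation}
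\gamma_a=\sum_bw(b|a)e^{-i\omega(a,b)t},\qquad \gamma'_a=\sum_bw(b)e^{-i\omega(a,b)t}.
\end{equation}
In the sector $a$, spin $i$ has eigenvalues $(1\pm|\gamma_a|)/2$ in each of $\rho_\pm$, and it is maximally mixed in $\bar\rho$. The sum over $M$ averages $V(-t)$ over $b$ with weight $w(b)$. Hence, at any temperature,
\begin{equation}
\Delta S_A=\sum_aw(a)\,h_2\Big(\frac{1-|\gamma_a|}{2}\Big),\qquad F_B=\sum_aw(a)\Re(\gamma_a^*\gamma'_a).\label{exact}
\end{equation}

Two special cases at $\beta=0$ show what a general theorem can say. (i) For a single coupling $J\tau^z_i\tau^z_j$ across the cut, $\Delta S_A=h_2(\sin^2Jt)$ and $1-F_B=\sin^22Jt$. Thus $\Delta S_A\simeq h_2((1-F_B)/4)$ at early times. (ii) If this coupling is multiplied by $m$ projectors $(1+\tau^z_k)/2$ on other sites of $A$, then at $Jt=\pi/4$ we have $1-F_B=2^{-m}$ and $\Delta S_A=(1-F_B)\ln2$.

So the von Neumann entropy is not a function of $F_B$, even up to a constant factor. The most one can ask for is a linear lower bound and an upper bound of the form $x\ln(1/x)$.

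\section{The OTOC--Entropy Theorem}

\textbf{Theorem 1.} \textit{Consider any finite-dimensional system $AB$ at any $\beta<\infty$. Let $\kappa$ be the smallest number with $\rho_A\otimes\rho_B\le\kappa\rho$. For every $V$ and every $t$,}
\begin{equation}
\frac{1-F_B(t)}{2(1+\sqrt\kappa)^2}\;\le\;\Delta S_A(t)\;\le\;\varphi\Big(\frac{1-F_B(t)}{2}\Big).\label{thm1}
\end{equation}

We make three remarks before the proof.

i) The two cases of Sec.~\ref{model} attain the two sides up to constant factors.

ii) The number $\kappa$ depends only on the equilibrium state, and it is 1 at $\beta=0$. It cannot be dropped. For two spins with $H=-\sigma^z_A\sigma^z_B$ and $V=\sigma^z_B$, we have $F_B=0$, while $\Delta S_A\to0$ as $\beta\to\infty$.

iii) The R\'enyi analogue of Eq.~(\ref{dS}) is the collision entropy, $e^{-\Delta S^{(2)}_A}=\sum_\pm p_\pm^2\Tr(\rho_{\pm,A}\bar\rho_A^{-1/2})^2$. At $\beta=0$ this expression equals $(1+F_B)/2$, which is the identity of Ref.~\cite{Fan} for our quench. In general it is the success probability of the pretty good measurement, and so lies between $(1-\varepsilon_A)^2$ and $1-\varepsilon_A$ \cite{BK}, with $\varepsilon_A$ defined below. Therefore $\Delta S_A^{(2)}$ obeys all our bounds with $\varphi(x)$ replaced by $3x$.

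\textit{Proof.} Write $V_t=V(-t)$ and $\|X\|_\rho^2=\Tr\rho X^\dagger X$. For a set of sites $I$, let
\begin{equation}
d_I(X)=\min\{\|X-Y\|_\rho:\ Y\text{ acts trivially on }I\}.
\end{equation}
A Hermitian $Y$ on $A$ with $\|Y\|\le1$ defines the measurement $(1\pm Y)/2$. Since $p_+\rho_+-p_-\rho_-=(V_t\rho+\rho V_t)/2$, this measurement misidentifies the outcome of the quench with probability
\begin{equation}
\varepsilon(Y)=\tfrac12\big(1-\Re\langle YV_t\rangle\big).\label{err}
\end{equation}
Let $\varepsilon_A\le1/2$ be the minimum over $Y$. The conditional entropy is at least the conditional min-entropy $-\ln(1-\varepsilon_A)$ \cite{Tom}. By data processing and Fano's inequality, it is at most $h_2(\varepsilon_A)$. Thus
\begin{equation}
\varepsilon_A\le\Delta S_A\le\varphi(\varepsilon_A).\label{fano}
\end{equation}
The minimum is attained at $Z=\operatorname{sgn}\Tr_B(V_t\rho+\rho V_t)$, with $\operatorname{sgn}0=1$. Since $Z^2=1$,
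\begin{equation}
d_B(V_t)^2\le\|V_t-Z\|_\rho^2=4\varepsilon_A .\label{dle}
\end{equation}

Completeness of the $M_0$ gives $\sum_MM^\dagger XM=\Tr_B(\rho_BX)$, and in particular $\sum_MM^\dagger M=1$. So $Y=\sum_MM^\dagger V_tM$ is a Hermitian contraction on $A$. By stationarity of $\rho$, $\Re\langle YV_t\rangle=F_B$. The OTOC sum is therefore exactly the bias of one particular measurement, and
\begin{equation}
\varepsilon_A\le\tfrac12(1-F_B).\label{up}
\end{equation}

Conversely, expanding the commutators gives $2(1-F_B)=\sum_M\|[V_t,M]\|_\rho^2$. Here we may replace $V_t$ by $X=V_t-Y'$ for any operator $Y'$ on $A$. We have
\[
\sum_M\|MX\|_\rho^2=\|X\|_\rho^2,\qquad \sum_M\|XM\|_\rho^2=\Tr[(\rho_A\otimes\rho_B)X^\dagger X]\le\kappa\|X\|_\rho^2 .
\]
The triangle inequality and minimization over $Y'$ give
\begin{equation}
2(1-F_B)\le(1+\sqrt\kappa)^2\,d_B(V_t)^2.\label{Fd}
\end{equation}
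Equations (\ref{fano})--(\ref{Fd}) prove the theorem. \hfill$\square$

\section{Spin Chains at Any Temperature}

From now on $H=\sum_Xh_X$ acts on spins $1/2$, and each term has range at most $R$ and norm at most $J$. The letter $K$ denotes constants that may change from line to line. In this section they depend only on $\beta J$ and $R$.

\textbf{Theorem 2.} \textit{In a finite open chain at any $\beta<\infty$, let $A$ be an interval and $B$ its complement. Then $\kappa\le K$, and for every $V$ and every $t$,}
\begin{equation}
\frac1K\max_{j\in B}C_j(t)\;\le\;\Delta S_A(t)\;\le\;\varphi\Big(K\sum_{j\in B}C_j(t)\Big).\label{thm2}
\end{equation}

i) The $4^{|B|}$ correlators have been replaced by $3|B|$ ordinary Pauli OTOCs at the actual temperature of the system.

ii) The maximum and the sum are both needed. This is visible at $\beta=0$, where the proof does not use the locality of $H$. For pair couplings at early times, Eq.~(\ref{exact}) gives $\Delta S_A\simeq\varphi(\sum_jC_j/16)$. For the single term $\tau^z_i\prod_{j\in B}\tau^z_j$, neither $\Delta S_A$ nor any $C_j$ depends on $|B|$.

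The proof uses two published results, neither of which needs translation invariance. Let $H_X$ be the sum of the terms contained in $X$.

(A) \textit{Locality in imaginary time} \cite{Araki,BCP}. For each real $z$, $\|\rho^z\sigma^a_j\rho^{-z}\|$ is bounded by a constant depending only on $z$, $\beta J$ and $R$. For adjacent intervals $X,Y$, the operator $N_{X,Y}=e^{\beta(H_X+H_Y)/2}e^{-\beta H_{XY}/2}$ and its inverse have norm at most $K$. Shortening $X$ and $Y$ to the $m$ sites nearest to the cut changes $N_{X,Y}$ by at most $Ke^{-m}$.

(B) \textit{Clustering} (Theorem 1 of Ref.~\cite{KK}). In the Gibbs state of any interval, the connected correlator of two unit-norm operators at distance $r$ is at most $Ke^{-\sqrt{r/K}}$.

The first lemma follows the argument of Ref.~\cite{BCP}. The second is a Poincar\'e inequality. It is a form of the spectral gap of the canonical purified Hamiltonian of Lucia, P\'erez-Garc\'ia and P\'erez-Hern\'andez \cite{LPP}, and it uses the recursion of Ref.~\cite{BCC}. We prove both in the form we need.

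\textbf{Lemma 1.} \textit{Split the chain into consecutive intervals $L$, $W$, $L'$ with $|W|=\ell\ge0$. Then}
\begin{equation}
\theta_\ell^{-1}\rho_L\otimes\rho_{L'}\le\rho_{LL'}\le\theta_\ell\,\rho_L\otimes\rho_{L'},\qquad\theta_\ell=1+K/(1+\ell).\label{mix}
\end{equation}

\textit{Proof.} If a state is within a factor $\theta$ of some product operator, in the operator order, then it is within a factor $\theta^4$ of the product of its marginals. This follows by taking partial traces. For a single cut $X|Y$ we have $e^{-\beta H}=e^{-\beta(H_X+H_Y)/2}N_{X,Y}N_{X,Y}^\dagger e^{-\beta(H_X+H_Y)/2}$. So (A) gives the claim for $\ell=0$, and tracing out $W$ gives it for bounded $\ell$.

For large $\ell$, let $\varrho$ be the Gibbs state of $H_W$, and put $N=N_{L,W}N_{LW,L'}$. Then
\[
\rho_{LL'}\propto e^{-\beta(H_L+H_{L'})/2}\,\Tr_W(\varrho NN^\dagger)\,e^{-\beta(H_L+H_{L'})/2}.
\]
Take $m=\lfloor\ell^{1/4}\rfloor$. By (A), $\|NN^\dagger-T_1T_2\|\le Ke^{-m}$, where $T_1$ and $T_2$ act within $m$ sites of the left and right cuts and satisfy $K^{-1}\le T_i\le K$. Expand each $T_i$ in the $4^m$ Pauli strings on its sites in $W$, and apply (B). This gives
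\[
\big\|\Tr_W(\varrho NN^\dagger)-\Tr_W(\varrho T_1)\otimes\Tr_W(\varrho T_2)\big\|\le Ke^{-m}+K16^me^{-\sqrt{(\ell-2m)/K}}\le K/\ell .
\]
The product operator here is at least $K^{-2}$, so the additive error is also a relative error. \hfill$\square$

\textbf{Lemma 2.} \textit{If $B$ is the complement of an interval, then $d_B(X)^2\le K\sum_{j\in B}d_j(X)^2$ for every operator $X$.}

\textit{Proof.} In the setting of Lemma 1, let $I_1\subset L$ and $I_2\subset L'$. We claim that
\begin{equation}
d_{I_1WI_2}(X)^2\le\theta_\ell^2\big[d_{I_1W}(X)^2+d_{WI_2}(X)^2\big].\label{glue}
\end{equation}
Let $X'$ be the orthogonal projection of $X$, in the norm $\|\cdot\|_\rho$, onto the operators that are trivial on $W$. Then $d_I(X)^2=d_W(X)^2+d_I(X')^2$ for every $I\supset W$. It therefore suffices to treat $X'$, for which only $\rho_{LL'}$ matters.

In the product state $\rho_L\otimes\rho_{L'}$, the projections onto operators trivial on $I_1$ and on $I_2$ act on different tensor factors. They commute, so $1-\Pi_1\Pi_2\le(1-\Pi_1)+(1-\Pi_2)$. This is Eq.~(\ref{glue}) with constant 1. By Lemma 1, changing the state changes each squared distance by a factor of at most $\theta_\ell$. This proves the claim.

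Let $\Gamma_k$ be the best constant in $d_I^2\le\Gamma_k\sum_{j\in I}d_j^2$ for intervals with $|I|\le(4/3)^k$. Repeated use of Eq.~(\ref{glue}) with $\ell=0$ bounds each $\Gamma_k$ independently of the chain. Now let $(4/3)^{k-1}<|I|\le(4/3)^k$ with $|I|\ge6$, and put $m=\lfloor|I|/3\rfloor$ and $\ell=\lfloor\sqrt m\rfloor$. Choose $\ell$ disjoint windows $W\subset I$ of length $\ell$, each leaving at least $m$ sites of $I$ on either side. Each window covers $I$ by two intervals of length at most $3|I|/4$ that overlap in $W$. Averaging Eq.~(\ref{glue}) over the windows gives
\[
d_I^2\le\theta_\ell^2\,(1+1/\ell)\,\Gamma_{k-1}\sum_{j\in I}d_j^2 .
\]
Since $\ell$ grows geometrically with $k$, the product of these factors converges, and $\sup_k\Gamma_k\le K$. One more use of Eq.~(\ref{glue}) with $\ell=0$ joins the two components of $B$. \hfill$\square$

\textit{Proof of Theorem 2.} Lemma 1, applied at the two ends of $A$, gives $\kappa\le\theta_0^3$. Next, $C_j=\frac12\sum_a\|[V_t,\sigma^a_j]\|_\rho^2$. Let $G=\max_{j,a}\|\rho^{-1/2}\sigma^a_j\rho^{1/2}\|$, which is bounded by (A). Then $\|[X,\sigma^a_j]\|_\rho\le(1+G)\|X\|_\rho$. Taking $X=V_t-Z$ gives, for $j\in B$,
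\begin{equation}
C_j\le6(1+G)^2\varepsilon_A .\label{low}
\end{equation}
With Eq.~(\ref{fano}), this is the lower bound.

Let $E_I$ be the normalized partial trace over $I$, and let $Q_j=1-E_j$. Since $Q_jX=\frac14\sum_a\sigma^a_j[\sigma^a_j,X]$, we have $d_j(V_t)^2\le\|Q_jV_t\|_\rho^2\le\frac38C_j$. Equations (\ref{up}) and (\ref{Fd}) and Lemma 2 now give $\varepsilon_A\le K\sum_{j\in B}C_j$. Equation (\ref{fano}) completes the proof. \hfill$\square$

\section{Higher Dimensions}

In dimension $D\ge2$, $\kappa$ generally grows exponentially with the boundary area of $A$. We therefore construct the measurement in Eq.~(\ref{err}) by another method. Let the system be a finite subset of $\mathbb Z^D$, with distances in the maximum norm. Let $A_w$ be the set of sites within distance $w$ of $A$. We smear the OTOC over a thermal time:
\begin{equation}
\tilde C_j(t)=\int ds\,g(s)\,C_j(t+s),\qquad g(s)=\frac{2}{\beta\cosh(2\pi s/\beta)} .
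\end{equation}

\textbf{Theorem 3.} \textit{There are $\beta_*>0$ and $K$, depending only on $D$, $R$ and $J$, with the following property. Let $0<\beta\le\beta_*$, let $V$ act on one site, and let $A$ be any nonempty region with complement $B$. For all $t,w\ge0$,}
\begin{equation}
\frac1K\max_{j\in B}C_j(t)\le\Delta S_A(t),\qquad
\Delta S_{A_w}(t)\le\varphi\Big(Kw\sum_{j\in B}\tilde C_j(t)^{1/2}+K(|A|+t^D)e^{-w}\Big).\label{thm3}
\end{equation}

The idea is to couple $B$ to a fictitious heat bath. The OTOC bounds how much the bath changes $V_t$, while the bath removes the support of $V_t$ far from $A$. The generator we use is of the type introduced in Refs.~\cite{Park,CKG}. The link between such generators and commutators was used for the Markov property of Gibbs states in Ref.~\cite{CR}. Step 4 is a spatially weighted form of the oscillator-norm method \cite{MZ}.

\textit{Proof. Step 1: the bath.} For a Pauli operator $P$, define
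\begin{equation}
\mathcal L_PX=\int ds\,g(s)\Big([P(s),X]\,P(s+\tfrac{i\beta}2)-P(s-\tfrac{i\beta}2)\,[P(s),X]\Big),\label{bath}
\end{equation}
and put $\mathcal L_j=\frac18\sum_a\mathcal L_{\sigma^a_j}$ and $\mathcal L=\sum_{j\in B}\mathcal L_j$. Write $P(s)=\sum_\nu e^{i\nu s}P_\nu$. The Fourier transform of $g$ is $1/\cosh(\beta\nu/4)$, so the coefficient of $P_\nu XP_{\nu'}$ is
\[
\frac{e^{\beta\nu/2}+e^{-\beta\nu'/2}}{\cosh[\beta(\nu+\nu')/4]}=2e^{\beta(\nu-\nu')/4}.
\]
Hence $\mathcal L_PX=2P(\frac{i\beta}4)^\dagger XP(\frac{i\beta}4)-T^\dagger X-XT$, where $T=\int ds\,g(s)P(s)P(s+\frac{i\beta}2)$. Also $\mathcal L_P1=0$, so $\mathcal L_P$ has Lindblad form.

Since $P(s+\frac{i\beta}2)=\rho^{1/2}P(s)\rho^{-1/2}$, cyclicity of the trace gives $\langle\mathcal L_PX\rangle=0$. Any sum of the $\mathcal L_j$ thus generates unital, completely positive maps that preserve $\rho$. These maps contract the operator norm. By the Kadison--Schwarz inequality they also contract $\|\cdot\|_\rho$.

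\textit{Step 2: locality of the bath.} Let $P$ act on site $j$. Define $|X|_\mu$ as the infimum of $\sum_re^{\mu r}\|X_r\|$ over decompositions $X=\sum_rX_r$, with $X_r$ supported in the ball $b(j,r)$. The $n$-fold commutator of $H$ with $P$ is supported in $b(j,nR)$ and has norm at most $n!\,c^n$, with $c=c(D,R,J)$. Summing the series gives $|P(\zeta)-P|_6\le|\zeta|/\zeta_0$ for complex $|\zeta|\le\zeta_0=(2ce^{6R})^{-1}$. For $\beta\le\zeta_0$ this implies $G\le2$, so Eq.~(\ref{low}) proves the first inequality of the theorem.

The Lieb--Robinson bound \cite{LR} states that if $X$ is supported in $b(j,r)$, then $X(s)$ is within $K\|X\|(1+r)^De^{v_0|s|-6(r'-r)}$ of an operator supported in $b(j,r')$, where $v_0=v_0(D,R,J)$. Summing over shells gives $|X(s)|_5\le Ke^{v_0|s|}|X|_6$. Using the series for $|s|\le\zeta_0/2$, and both estimates otherwise, we find
\[
|P(s+iy)-P|_5\le K(|s|+\beta)e^{v_0|s|}\qquad(|y|\le\beta/2).
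\]
Insert these decompositions in Eq.~(\ref{bath}). The terms containing only $P$ give $-\frac18\sum_a[\sigma_j^a,[\sigma_j^a,X]]=-Q_jX$. For small $\beta$, $\int ds\,g(s)(|s|+\beta)(1+|s|)e^{2v_0|s|}\le K\beta$. Therefore
\begin{equation}
\mathcal L_j=-Q_j+\mathcal K_j,\qquad\mathcal K_j=\sum_{r\ge0}\mathcal K_{j,r},\qquad\|\mathcal K_{j,r}\|\le K\beta e^{-5r}.\label{Kjr}
\end{equation}
Each $\mathcal K_{j,r}$ is a sum of maps $X\mapsto Y[Y',X]$ and $X\mapsto[Y',X]Y$, with $Y,Y'$ supported in $b(j,r)$.

\textit{Step 3: the OTOC bounds the change of $V_t$.} For any $Y$,
\[
\|YP(s+\tfrac{i\beta}2)\|_\rho=\|Y\rho^{1/2}P(s)\|_2=\|Y\|_\rho,\qquad\|P(s-\tfrac{i\beta}2)Y\|_\rho\le G\|Y\|_\rho .
\]
Moreover $\frac12\sum_a\|[\sigma^a_j(s),V_t]\|_\rho^2=C_j(t+s)$. By the Cauchy--Schwarz inequality, $\|\mathcal L_jV_t\|_\rho\le K\tilde C_j(t)^{1/2}$. So the Hermitian contraction $X(\tau)=e^{\tau\mathcal L}V_t$ satisfies
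\begin{equation}
\|X(\tau)-V_t\|_\rho\le\tau\|\mathcal LV_t\|_\rho\le K\tau\sum_{j\in B}\tilde C_j(t)^{1/2}.\label{change}
\end{equation}

\textit{Step 4: the bath erases the distant support.} Let $u_k(\tau)=\|Q_kX(\tau)\|\le2$. Telescoping gives $\|X-E_IX\|\le\sum_{l\in I}u_l$. The map $\mathcal K_{j,r}$ annihilates $E_{b(j,r)}X$, so $\|\mathcal K_{j,r}X\|\le K\beta e^{-5r}\sum_{l\in b(j,r)}u_l$. It also commutes with $Q_k$ unless $k\in b(j,r)$. For $k\in B$,
\[
\partial_\tau Q_kX=(\mathcal L-\mathcal L_k-1)Q_kX+Q_k\mathcal K_kX+\sum_{j\in B\setminus\{k\}}[Q_k,\mathcal K_j]X .
\]
The last two terms have norm at most $\sum_l\chi_{kl}u_l$, where
\[
\chi_{kl}=K\beta\sum_{r\ge|k-l|/2}(2r+1)^De^{-5r}\le K\beta e^{-2|k-l|}.
\]
Since $\mathcal L-\mathcal L_k$ generates contractions, Duhamel's formula gives
\[
u_k(\tau)\le e^{-\tau}u_k(0)+\int_0^\tau d\tau'\,e^{\tau'-\tau}\sum_l\chi_{kl}u_l(\tau').
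\]

Choose $\beta_*$ so small that $\sum_k\chi_{kl}e^{|k-l|}\le1/2$. Let $I$ be the complement of $A_w$, which we may assume nonempty. Put $q_k=e^{-\operatorname{dist}(k,I)}$ and $\Phi=\sum_{k\in B}q_ku_k$. We have $q_k\le q_le^{|k-l|}$, and $q_l\le e^{-w}$ for $l\in A$. Hence
\[
\Phi(\tau)\le e^{-\tau}\Phi(0)+\int_0^\tau d\tau'\,e^{\tau'-\tau}\big[\tfrac12\Phi(\tau')+|A|e^{-w}\big].
\]
Gr\"onwall's lemma gives $\Phi(\tau)\le e^{-\tau/2}\Phi(0)+2|A|e^{-w}$. The Lieb--Robinson bound gives $\Phi(0)\le K(1+t)^D$.

Finally take $\tau=2w$ and $Y=E_IX(\tau)$. This is a Hermitian contraction on $A_w$, and $\|X(\tau)-Y\|\le\Phi(\tau)$. By Eq.~(\ref{err}),
\[
\varepsilon_{A_w}\le\tfrac12\Re\langle(V_t-Y)V_t\rangle\le\tfrac12\|V_t-Y\|_\rho .
\]
Equations (\ref{change}) and (\ref{fano}) now give the second inequality. \hfill$\square$

\section{Applications of the Theorems}

\subsection{Butterfly velocity}

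Fix an interaction on $\mathbb Z^D$ and a single-site $V$ at the origin, and let $A(r)=\{|j|\le r\}$. In this subsection, $C_j$ and $\Delta S$ denote their upper limits over growing cubes. Define
\begin{equation}
\lambda_C(v)=\limsup_{t\to\infty}\frac1t\ln\sup_{|j|>vt}C_j(t),\qquad
\lambda_S(v)=\limsup_{t\to\infty}\frac1t\ln\Delta S_{A(vt)}(t).
\end{equation}
Following Ref.~\cite{KHN}, the butterfly velocity is $v_B=\inf\{v>0:\lambda_C(v)<0\}$. The entropic velocity $v_S=\inf\{v>0:\lambda_S(v)<0\}$ measures how fast a region must grow to retain the outcome of the quench.

\textbf{Corollary.} \textit{For $D=1$ and any $\beta<\infty$, $\lambda_S(v)=\lambda_C(v)$ for all $v>0$, and hence $v_S=v_B$. For any $D$ and $0<\beta\le\beta_*$, $v_S=v_B$.}

\textit{Proof.} The lower bounds in Theorems 2 and 3 give $\lambda_C\le\lambda_S$. By the Lieb--Robinson bound, $C_j(t)\le Ke^{2v_0|t|-12|j|}$, and the same holds for $\tilde C_j$ when $\beta\le\beta_*$. Given any $\alpha>0$, there is thus a $u$ such that the sites $|j|>ut$ contribute $O(e^{-\alpha t})$ to the sums in Eqs.~(\ref{thm2}) and (\ref{thm3}). Only $O(t^D)$ sites remain. These bounds also justify passing to the upper limits, by Fatou's lemma. Moreover $\varphi(x)\le c_\delta x^{1-\delta}$ for each $0<\delta<1$.

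For $D=1$, Theorem 2 therefore gives $\lambda_S\le(1-\delta)\max\{\lambda_C,-\alpha\}$. Let $\delta\to0$ and $\alpha\to\infty$.

For general $D$, take $v>v_B$ and $0<\epsilon<1$. Apply Theorem 3 with $A=A((1+\epsilon)vt)$ and $w=\epsilon t$. If $j\in B$ and $|s|\le\epsilon t$, then $|j|>v(t+s)$, so $C_j(t+s)$ is exponentially small in $t$. The remaining values of $s$ have weight $O(e^{-2\pi\epsilon t/\beta})$. Hence $\lambda_S(v+\epsilon v+\epsilon)<0$, which gives $v_S\le v_B$. \hfill$\square$

We add two remarks.

i) The same conclusion holds for a qubit of quantum information, as considered in Refs.~\cite{MS,Couch}. Replace the spin at the origin by half of a Bell pair whose other half is a reference $\mathcal R$, and put $\Delta I=2\ln2-I(\mathcal R:A)$. Measuring $\mathcal R$ along $x$ or $z$ is equivalent to our quench with $V=\sigma^x_0$ or $\sigma^z_0$, applied to $E_0\rho$. Since $\rho/4\le E_0\rho\le G^2\rho$, the error probabilities $\varepsilon^{x}_A,\varepsilon^z_A$ change only by these factors.

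Measuring $\mathcal R$ raises its conditional entropy by at most $\ln2$, so each of the two resulting conditional entropies is at most $\Delta I$. Their sum is at least $\Delta I$, by the uncertainty relation with quantum memory \cite{Berta}. Thus
\[
\tfrac14\max\{\varepsilon^x_A,\varepsilon^z_A\}\le\Delta I\le\varphi(G^2\varepsilon^x_A)+\varphi(G^2\varepsilon^z_A).
\]
The region that retains the qubit therefore grows at the larger of the butterfly velocities of $\sigma^x_0$ and $\sigma^z_0$.

ii) The velocity does not depend on the thermal regularization. For $X=[V_t,\sigma^a_j]$, the function $f(x)=\ln\|\rho^{x/2}X\rho^{(1-x)/2}\|_2^2$ is convex, and $f(0)=f(1)$. In a chain, (A) bounds $f(-n)$ from above, uniformly in $t$ and $j$, for each $n$. The regularized squared commutator $C_j^{\rm reg}$, obtained at $x=1/2$, thus obeys
\[
C_j^{\rm reg}\le C_j\le K_n\,(C_j^{\rm reg})^{2n/(2n+1)}.
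\]
So it has the same exponent $\lambda_C$. For general $D$ and $\beta\le\beta_*$, the case $n=1$ holds and gives the same $v_B$. The contour dependence seen numerically at finite times \cite{SS} therefore cannot affect $v_B$ as defined here.

\subsection{Random-field XXZ model}

Consider the chain studied in Ref.~\cite{Fan},
\begin{equation}
H=\sum_iJ_\perp(s^x_is^x_{i+1}+s^y_is^y_{i+1})+J_zs^z_is^z_{i+1}+h_is^z_i ,
\end{equation}
with independent fields uniform in $[-h,h]$, and a quench at the origin. The constant in Theorem 2 is the same for every realization, and $\varphi$ is concave. Equation (\ref{thm2}) therefore also holds for disorder averages, which we denote by a bar. For any $\beta$, $\xi>0$, $\alpha\ge0$ and $t\ge1$, it gives
\begin{align}
\overline{C_j(t)}\le c\,t^\alpha e^{-|j|/\xi}\ \text{ for all }j\quad&\Longrightarrow\quad\overline{\Delta S_{A(r)}(t)}\le\varphi(c't^\alpha e^{-r/\xi})\ \text{ for all }r,\\
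\overline{\Delta S_{A(r)}(t)}\le c\,t^\alpha e^{-r/\xi}\ \text{ for all }r\quad&\Longrightarrow\quad\overline{C_j(t)}\le c't^\alpha e^{-|j|/\xi}\ \text{ for all }j\ne0,
\end{align}
where $c'$ is independent of $t$ and of the length of the chain. A logarithmic light cone $r=\alpha\xi\ln t$ for either quantity thus implies one with the same slope for the other.

For $J_z=0$, the zero-velocity bound of Ref.~\cite{HSS} gives $\alpha=0$. For $J_z\neq0$ we do not prove that such a cone exists. In every case, however, a drop of order one in the thermal OTOC at any single site of $B$ forces a growth of order one in $\Delta S_A$.

\section{Final Remarks}

We have shown that thermal OTOCs control the von Neumann entropy after a projective quench from both sides. In chains at any temperature, and in any dimension at high temperature, single-site OTOCs suffice, and the operator front and the entropy front move at the same velocity.

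The results are inequalities, and Sec.~\ref{model} shows that this is unavoidable for the von Neumann entropy. We have not optimized the temperature dependence of the constants. Two cases remain open: non-projective quenches at $\beta>0$, and single-site bounds below the high-temperature regime in $D\ge2$. Theorem 1 still applies in the second case, but it requires the full set of probes on $B$.

\end{document}
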